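# Anomalous tail of the response of a disordered spin chain to a local periodic drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random-field Heisenberg chain with a rotating field applied to one spin. Numerical work on short chains found that the one-period fidelity susceptibility has a Pareto distribution with exponent 3/2 at large disorder strength $W$. We determine the tail rigorously as $W\to\infty$, uniformly in the system size and up to times that exceed every power of $W$. The observed one-period law is that of an isolated spin. At long times the interactions change it. The probability that the time-averaged susceptibility exceeds $x$ is asymptotic to $A_k/(W\sqrt x)$ for $W^{2k-2}\ll x\ll W^{2k}$, with explicit amplitudes $A_k$ that grow geometrically. This lowers the Pareto exponent by $\ln\lambda/\ln W$, where $\lambda=1.2323\ldots$ solves $\lambda^3=\lambda/\sqrt2+1$. The spin accumulation obeys the same law at finite drive amplitude. We assume neither localization nor any property of the level statistics.

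## I. Introduction

Disorder can stop the motion of free particles [1], and Basko, Aleiner and Altshuler argued that this survives weak interactions [2]. The standard model of such many-body localization (MBL) is the Heisenberg chain in a random field [3]. Its localized phase is usually described by conserved dressed spins with exponentially small mutual couplings [4]. Rigorous constructions of these spins use an assumption on level statistics or special disorder distributions [5,6], or apply to rare regions [7]. Other rigorous results concern bounded energy windows [8].

Özgüler, Xu and Vavilov proposed probing MBL with a local periodic drive [9]. For up to twelve spins and one period, they found that at strong disorder the fidelity susceptibility is typically of order $W^{-2}$. Its probability density decays as $\chi^{-3/2}$, and the accumulation of total spin behaves similarly.

The exponent 3/2 is also the Poisson prediction for the static susceptibility of a single eigenstate [10]. Heavier tails were seen numerically in that setting [11,12], and Garratt and Roy explained them in an approximation of decoupled resonances [13]. Separately, the dressed-spin picture predicts that a local spectral line splits into a Cantor-like set [14,15]. This splitting is the mechanism behind our result. To our knowledge, its effect on the susceptibility tail has not been determined, and no tail law has been proved for this chain. A proof needs lower bounds on the splittings as well as the upper bounds that localization provides.

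Here we obtain the tail for the model of Ref. [9], a ring of $L$ spins driven at site 0:

$$
H_0=\sum_l\big[J\,\boldsymbol\sigma_l\cdot\boldsymbol\sigma_{l+1}+h_l\sigma^z_l\big],\qquad
V(t)=f\big[\cos(\omega t)\sigma_0^x+\sin(\omega t)\sigma_0^y\big].\tag{1}
$$

The fields $h_l$ are independent and uniform on $[-W,W]$, and we set $J=1$. The static chain conserves $S_z=\frac12\sum_l\sigma_l^z$. Let $U_f(t)$ be the propagator of $H_0+V(t)$, and let $\operatorname{tr}$ be the trace normalized by $\operatorname{tr}1=1$. The fidelity susceptibility and its time average are

$$
\chi(t)=\lim_{f\to0}\frac{2}{f^2}\Big(1-\big|\operatorname{tr}U_0^\dagger(t)U_f(t)\big|^2\Big),\qquad
\bar\chi_T=\frac1T\int_0^T\chi(t)\,dt .\tag{2}
$$

The susceptibility of Ref. [9] is $\chi(2\pi/\omega)$ multiplied by $2^L/(2^L+1)$. The time $T$ regularizes small denominators, much like the frequency cutoff of Ref. [16].

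Our main result, Theorem 1, is

$$
\mathbb P(\bar\chi_T>x)\simeq\frac{A_k}{W\sqrt x}\qquad\text{for } W^{2k-2}\ll x\ll W^{2k}.\tag{3}
$$

The amplitudes are $A_0=1$, $A_1=A_2=1+1/\sqrt2$, and $A_k=F_k^2$ for $k\ge3$, where

$$
F_0=1,\qquad F_1=F_2=\sqrt2,\qquad F_k=F_{k-2}/\sqrt2+F_{k-3}.\tag{4}
$$

Thus $A_3=4$, $A_4=3+2\sqrt2$ and $A_5=8$. The Pareto law of Ref. [9] corresponds to the first step, $k=0$. Across many steps the growth of $A_k$ changes the exponent.

Section II reduces the evolution to a short chain. Section III finds the spectral lines of that chain and the order at which each one splits. Section IV proves the tail law and derives the one-period distribution. Section V treats spin accumulation at finite drive, and Sec. VI discusses the scope of the results.

## II. Evolution in the basis of dressed spins

Let $|a\rangle$ be the eigenstates of $H_0$, with energies $E_a$. The local spectral measure and its Fourier transform are

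$$
\mu=2^{1-L}\sum_{a,b}|\langle a|\sigma_0^+|b\rangle|^2\,\delta_{E_a-E_b},\qquad
\mathcal C(t)=2\operatorname{tr}[\sigma_0^-\sigma_0^+(t)].
$$

The measure $\mu$ has total mass one. The Dyson series gives $\chi(t)=2\operatorname{tr}(X+X^\dagger)^2$, with $X=\int_0^te^{-i\omega s}\sigma_0^+(s)\,ds$. Conservation of $S_z$ gives $\operatorname{tr}X^2=0$, so

$$
\chi(t)=2\int_0^t\!\!\int_0^te^{-i\omega(s-s')}\mathcal C(s-s')\,ds\,ds'
=\int\frac{8\sin^2[(\nu-\omega)t/2]}{(\nu-\omega)^2}\,d\mu(\nu).\tag{5}
$$

Averaging over time,

$$
\bar\chi_T=\int\kappa_T(\nu-\omega)\,d\mu(\nu),\qquad
\kappa_T(u)=\frac4{u^2}\Big(1-\frac{\sin uT}{uT}\Big).\tag{6}
$$

Throughout, $\omega$ and $\gamma\in(0,1/4)$ are fixed and $W\to\infty$. Let $q$ be an integer with $1\le q\le(\ln W)^{1/4}$. Set

$$
m=3q+5,\quad \ell=3m,\quad n=2\ell+1,\quad g=We^{-\sqrt{\ln W}},\quad \rho=\frac{g}{100\,n\,2^n},
$$

and assume $L\ge2\ell+2=18q+32$. Note that $\rho^{-j}=W^{-j+o(1)}$ for $j\le n$.

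All constants $c,C$ and all $o(1)$ terms are uniform in $q$ and $L$, and in $x,T,f$ within the stated ranges. A quantity is *negligible* if it tends to zero even after multiplication by $e^{Cq}$, for every fixed $C$. Examples are $W^{-c}$ and $e^{-c\sqrt{\ln W}}$.

Call an interval $B$ *nonresonant* if $|\sum_j\xi_jh_j|\ge g$ for every nonzero $\xi\in\{-1,0,1\}^B$ with $\sum_j\xi_j=0$. This condition involves only differences of fields. Give each bond $i=(i,i+1)$ of $B$ its own complex couplings:

$$
H_B(a,b)=\sum_jh_j\sigma_j^z+\sum_i\big[a_i\sigma_i^z\sigma_{i+1}^z+2b_i(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+)\big].
$$

The physical open chain $H_B$ has $a_i=b_i=1$. The next lemma is standard analytic perturbation theory [17].

**Lemma 1.** Let $B$ be nonresonant, with at most $n$ sites. For $|a_i|,|b_i|\le\rho$ there are analytic eigenvalues $E_s$, labelled by spin configurations, and an analytic matrix $U$ such that

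$$
U^{-1}H_B(a,b)U=\sum_sE_s|s\rangle\langle s|,\qquad \|U-1\|\le\tfrac12,\qquad \Big|E_s-\sum_jh_js_j\Big|\le g .
$$

For real couplings $U$ is unitary. If $a_i=b_i=0$, then $U$ is a tensor product over the two pieces and $E_s$ is the sum of their energies.

*Proof.* The coupling terms conserve $S_z$ and have norm at most $3n\rho=\epsilon g$, where $\epsilon=0.03\cdot2^{-n}$. Within each $S_z$ sector the unperturbed levels are at least $2g$ apart. Integrate the resolvent of that sector over the circle of radius $g$ around the level of $s$. This gives an analytic rank-one projector $P_s$ with $\|P_s-|s\rangle\langle s|\|\le2\epsilon$.

Take $P_s|s\rangle/\langle s|P_s|s\rangle^{1/2}$ as column $s$ of $U$. It differs from $|s\rangle$ by at most $5\epsilon$, so $\|U-1\|\le5\epsilon\,2^{n/2}\le1/2$. For real couplings the columns are orthonormal. When a bond is absent, $P_s$ is the product of the projectors of the two pieces, which are themselves nonresonant. ∎

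Put $a_i=b_i=z$. By Cauchy's estimate, discarding all orders $z^j$ and higher at $z=1$ produces errors of at most

$$
Cg\rho^{-j}\ \text{ in }E_s,\qquad C\rho^{-j}\|O\|\ \text{ in }U^{-1}OU.\tag{7}
$$

We next use nonresonant intervals as barriers, an idea taken from work on slow transport [7,18]. A superscript $\Lambda$ denotes a quantity computed with $H_\Lambda$ in place of $H_0$.

**Lemma 2.** Let $B^-$ and $B^+$ be nonresonant intervals of $\ell$ sites on the two sides of site 0. Let $\Lambda\ni0$ extend from the outer end of $B^-$ to the outer end of $B^+$, without covering the ring. For every $f$ and every operator $O$ at site 0,

$$
\|O(t)-O^\Lambda(t)\|\le|t|\,W^{2-m}\|O\| .
$$

*Proof.* Conjugate by the unitaries of Lemma 1 for $B^\pm$. They commute with $O$ and $V(t)$. Discard orders $z^m$ and higher, which changes the Hamiltonian by at most $Cg\rho^{-m}$.

A monomial of degree less than $m$ omits one of any $m$ consecutive bonds. The factorization in Lemma 1 therefore has two consequences. First, a dressed operator at an end of $B^\pm$ is now supported on the nearest $m$ sites. Second, the diagonalized Hamiltonian of $B^\pm$ is now a sum of diagonal terms, each on at most $m$ consecutive sites. Indeed, by additivity, a nonconstant monomial in $E_s$ has a connected set of bonds, and its coefficient depends only on the spins of those bonds.

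Divide each barrier into inner, middle and outer thirds, and write the truncated Hamiltonian as $K_{\rm in}(t)+K_{\rm mid}+K_{\rm out}$:

- $K_{\rm in}(t)$ contains all terms that touch an inner third or the region between the barriers. It is diagonal on the middle thirds and does not reach the outer thirds.
- $K_{\rm mid}$ contains the remaining diagonal terms of the barriers.
- $K_{\rm out}$ comes from $H_0-H_\Lambda$. It acts only on the outer thirds and outside $\Lambda$.

Both $K_{\rm mid}$ and $K_{\rm out}$ commute with $K_{\rm in}(t)$ and with $O$. Hence $O$ evolves under $K_{\rm in}(t)$ alone, whether or not $K_{\rm out}$ is present. Duhamel's formula bounds the error by $C|t|g\rho^{-m}\|O\|$, which proves the claim. ∎

Define the Lorentzian $\varphi_\eta(u)=4/(u^2+\eta^2)=(2/\eta)\int e^{-\eta|t|+iut}dt$. Under the hypotheses of Lemma 2, and for $t,T,\eta^{-1}\le W^q$, Eq. (5) and this integral give

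$$
|\chi(t)-\chi^\Lambda(t)|+|\bar\chi_T-\bar\chi_T^\Lambda|+\Big|\int\varphi_\eta(\nu-\omega)\,d(\mu-\mu^\Lambda)\Big|\le CW^{-3}.\tag{8}
$$

## III. Spectral lines at weak drive

Suppose that $\Lambda_0=[-\ell,\ell]$ is nonresonant. Then Lemma 2 applies with $\Lambda=\Lambda_0$. Schwarz's lemma gives $\|U-1\|\le1/\rho$ at $z=1$, so $U^{-1}\sigma_0^+U=\sigma_0^++O(1/\rho)$.

Accordingly we write $\mu^{\Lambda_0}=\mu_{\rm main}+\mu_{\rm sat}$. There is one *main line* for each configuration $s$ of the other $n-1$ spins, at

$$
\nu_s=E_{s,\uparrow}-E_{s,\downarrow},\qquad|\nu_s-2h_0|\le6n,
$$

with weight $2^{1-n}(1+O(1/\rho))$. The remaining *satellite lines* number at most $4^n$ and have total weight $O(\rho^{-2})$. By the Cauchy–Schwarz inequality, their weights $w_i$ obey

$$
\sum_{\rm sat}\sqrt{w_i}\le C\,2^n/\rho .\tag{9}
$$

We now find when a distant spin first affects a main line. For a word $s_1\ldots s_r$, let $M$ be the largest number of disjoint antiparallel neighbouring pairs in it. Define its *cost* to be $2r-M$. Each added letter raises the cost by one or two.

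**Lemma 3.** Let $1\le r\le\ell$, and let $\Phi$ be the change of $\nu_s$ when $s_r$ goes from $-1$ to $+1$. Its expansion in $z$ starts exactly at order

$$
j=1+\operatorname{cost}(s_1\ldots s_{r-1}).
$$

The leading coefficient is a nonzero rational function of the differences of $h_0,\ldots,h_r$, homogeneous of degree $1-j$. It becomes a polynomial with integer coefficients when multiplied by $Q=\prod_{i<i'}(h_i-h_{i'})^3$, where the product runs over pairs in $\Lambda_0$. The mirror statement holds to the left of site 0.

*Proof.* The function $\Phi$ is the mixed difference of the energy in $s_0$ and $s_r$. It vanishes whenever the energy is a sum of two parts, one independent of $s_0$ and the other independent of $s_r$. Let $M$ refer to the word $s_1\ldots s_{r-1}$.

*Lower bound on the order.* Consider a monomial in the $a_i,b_i$ that occurs in $\Phi$. By additivity it contains $a_i$ or $b_i$ for each of the $r$ bonds between 0 and $r$. Each $b_i$ has even degree, because conjugation by $\prod_{l\le i}\sigma_l^z$ reverses its sign.

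Call one of these bonds a *cut* if $b_i$ is absent from the monomial. The cuts divide $\{0,\ldots,r\}$ into clusters. Suppose an interior cluster has all its spins parallel. With the exchange at its two cuts set to zero, that cluster is frozen. The energy is then additive across it, and the monomial cannot occur.

Every interior cluster therefore contains an antiparallel pair, so there are at most $M+1$ cuts. The degree is at least $2r-(M+1)=j$. Equality requires exactly $M+1$ cuts, one factor $a_i$ on each cut, one factor $b_i^2$ on each other bond between 0 and $r$, and nothing else.

*The coefficient of such a monomial.* Set all variables absent from it to zero. Each cluster $K$ is then an XX chain with some energy $e_K$. At a cut, first-order perturbation theory gives

$$
\partial_{a_i}E\big|_{a_i=0}=(\partial_{h_i}E_{\rm left})(\partial_{h_{i+1}}E_{\rm right}).
$$

Applying this at successive cuts gives a product over clusters. An interior cluster with end sites $\alpha,\beta$ contributes $\partial_{h_\alpha}\partial_{h_\beta}e_K$. Each of the two end clusters contributes one derivative, at its site next to the cut.

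By the Jordan–Wigner transformation, $e_K=-\sum_{l\in K}h_l+\sum_{l\in K:\,s_l=+}\varepsilon_l$. Here $\varepsilon_l$ is the eigenvalue near $2h_l$ of the tridiagonal matrix $\mathsf h$ with diagonal entries $2h_l$ and off-diagonal entries $2b_i$. For $\mathsf G(\zeta)=(\zeta-\mathsf h)^{-1}$ we have

$$
\mathsf G_{\alpha\beta}=\frac{\prod_i2b_i}{\det(\zeta-\mathsf h)},\qquad
\partial_{h_\alpha}\partial_{h_\beta}\varepsilon_l=4\operatorname*{Res}_{\zeta=\varepsilon_l}\mathsf G_{\alpha\beta}^2 .
$$

The coefficient of $\prod_ib_i^2$ for an interior cluster is therefore

$$
X_K=-4\sum_{l\in K:\,s_l=+}\Big(\prod_{i\in K\setminus l}\frac1{(h_l-h_i)^2}\Big)\sum_{i\in K\setminus l}\frac1{h_l-h_i}.\tag{10}
$$

This is nonzero, because it has a triple pole where the field of an up spin meets that of a down spin.

For the end cluster containing $l\in\{0,r\}$, taking the difference in $s_l$ leaves the derivative of $\varepsilon_l$. This derivative is twice the squared amplitude of the corresponding eigenvector at the opposite end of the cluster. Its leading coefficient is

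$$
X_K=2\prod_{i\in K\setminus l}(h_l-h_i)^{-2}.\tag{11}
$$

The coefficient of $z^j$ in $\Phi$ is $\sum\prod_KX_K$. The sum runs over partitions with $M+1$ cuts in which every interior cluster contains both spin values. The stated algebraic properties follow from Eqs. (10) and (11).

*Absence of cancellation.* Such a partition exists: cut after site 0 and after each of $M$ disjoint antiparallel pairs. Fix it, take generic fields, and add $lY$ to every field in its $l$-th cluster. Its own term is nonzero and independent of $Y$.

Any other partition has the same number of cuts, so one of its clusters crosses a cut of the fixed partition. By Eqs. (10) and (11), that cluster's factor tends to zero as $Y\to\infty$, while the other factors stay bounded. Hence the sum does not vanish identically. ∎

We also need the lowest orders explicitly. Put $\Delta_i=h_i-h_{i+1}$. To second order in the exchange, with the Ising energy kept in the denominator, bond $i$ contributes

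$$
\frac{z^2(s_i-s_{i+1})}{\Delta_i+z(s_{i-1}-s_{i+2})}
$$

to the energy. This gives

$$
\begin{aligned}
\nu_s={}&2h_0+2z(s_{-1}+s_1)+2z^2\big(\Delta_0^{-1}-\Delta_{-1}^{-1}\big)\\
&+2z^3\Big[\frac{s_2-s_{-1}}{\Delta_0^2}+\frac{s_2-s_1}{\Delta_1^2}+\frac{s_{-2}-s_1}{\Delta_{-1}^2}+\frac{s_{-2}-s_{-1}}{\Delta_{-2}^2}\Big]+O(z^4).
\end{aligned}\tag{12}
$$

Say that $s$ and $s'$ belong to the same *class of order $k$* if $\nu_s-\nu_{s'}=O(z^{k+1})$ identically in the fields. The *weight* $w$ of a class is the fraction of configurations it contains.

**Lemma 4.** For $0\le k\le q$, the classes of order $k$ satisfy $\sum\sqrt w=A_k$. For $k<q$, each contains a class of order $k+1$ with at least $1/8$ of its weight. For $s\ne s'$, the first nonzero coefficient $\Psi$ of $\nu_s-\nu_{s'}$ makes $Q\Psi$ a nonzero polynomial with integer coefficients.

*Proof.* Let $j_+$ and $j_-$ be the orders that Lemma 3 assigns to the first disagreement of $s,s'$ on the right and on the left. An order is infinite if there is no disagreement on that side. Pass from $s$ to $s'$ one spin at a time. More distant disagreements enter at strictly higher orders. So $\nu_s-\nu_{s'}$ starts at order $j=\min(j_+,j_-)$, unless two leading coefficients cancel.

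The right and left coefficients share only the variable $h_0$. If they cancel, both depend on $h_0$ alone. They are then constant, since they depend only on field differences. Homogeneity forces $j=1$.

By Eq. (12), this cancellation occurs exactly when $(s_{-1},s_1)$ is $(+,-)$ in one configuration and $(-,+)$ in the other. In that case the difference starts at $z^3$. To see this, note that inside the bracket the coefficients of $\Delta_0^{-2}$ and $\Delta_1^{-2}$ differ by $s_1-s_{-1}$. The claim about $\Psi$ now follows in every case.

There is one class of order zero. The classes of orders one and two are fixed by $s_{-1}+s_1$, and have weights $1/4,1/2,1/4$.

For $k\ge3$, read the spins outward on each side of site 0, and stop as soon as the cost reaches at least $k$. The resulting two words determine the class. Thus $\sum\sqrt w=F_k^2$, where $F_k$ is the sum of $2^{-r/2}$ over the stopped words on one side and $r$ is the word length.

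The number $M$ is obtained by pairing greedily from the start of the word. If there is no unpaired last letter, either new letter costs two and is left unpaired. After an unpaired letter, the same letter costs two and is again unpaired, while the opposite letter costs one and completes a pair. Let $F'_k$ be the corresponding sum started after an unpaired letter. Then

$$
F_k=\sqrt2\,F'_{k-2},\qquad F'_k=(F'_{k-2}+F_{k-1})/\sqrt2\qquad(k\ge1),
$$

with $F_k=F'_k=1$ for $k\le0$. Eliminating $F'$ gives Eq. (4).

Finally, for $k\ge3$, raising $k$ by one adds at most one letter on each side. The classes of order three have weight $1/16$. Together with the weights listed above, this gives the factor $1/8$. ∎

Since the recursion (4) has positive coefficients and positive initial values, induction gives

$$
c\lambda^{2k}\le A_k\le C\lambda^{2k},\qquad \lambda^3=\lambda/\sqrt2+1,\qquad\lambda=1.2323\ldots\tag{13}
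$$

By Eq. (7), the lines of a class of order $k$ lie in an interval of length

$$
Cg\rho^{-k-1}=W^{-k+o(1)}.\tag{14}
$$

It remains to show that different classes are usually well separated. We use the Brudnyi–Ganzburg inequality [19]. For a real polynomial $P$ of degree at most $D$, a convex body $\mathcal V\subset\mathbb R^N$ and a measurable subset $\mathcal E$ of positive volume, it states that

$$
\sup_{\mathcal V}|P|\le\big(4N|\mathcal V|/|\mathcal E|\big)^D\sup_{\mathcal E}|P| .
$$

**Lemma 5.** Set $h_0=0$. Let the other fields in $\Lambda_0$ be independent and uniform on $[-W',W']$, where $W'=W\pm W^{1-\gamma/2}$. Outside an event of negligible probability, $\Lambda_0$ is nonresonant and, for every $k\le q$, lines in different classes of order $k$ are at least $\frac12W^{1-k-\gamma/2}$ apart.

*Proof.* A union bound shows that $\Lambda_0$ is resonant with probability at most $3^ng/W'$, which is negligible.

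Consider a pair of lines that first differ at order $j\le q$, with coefficient $\Psi$. Rescale the fields to the cube $[-1,1]^{n-1}$. The integer polynomial $Q\Psi$ is nonzero and has degree at most $D=3n(n-1)/2$.

A polynomial of degree $d$ in one variable has supremum on $[-1,1]$ at least $2^{-d}$ times the modulus of its leading coefficient. Applying this to one variable after another gives $\sup|Q\Psi|\ge2^{-D}$. Also $|Q|\le2^D$ on the cube. The Brudnyi–Ganzburg inequality therefore gives

$$
\mathbb P\big(|\Psi|\le2W^{-\gamma/2}\big)\le16n\,(2W^{-\gamma/2})^{1/D}\le e^{-c\sqrt{\ln W}} .
$$

This remains negligible after summing over at most $4^n$ pairs. Outside these events, the coefficient in the original variables has modulus at least $W^{1-j-\gamma/2}$. By Eq. (7), all higher orders together are at most $W^{-j+o(1)}$. ∎

## IV. Statistical properties of the susceptibility at long times

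Write the threshold as $x=W^{2p}$, with $-1+\gamma\le p\le q-1$. Let $k\ge0$ be the integer for which $k-1+\gamma\le p<k+\gamma$.

**Theorem 1.** Let $1\le q\le(\ln W)^{1/4}$, $L\ge18q+32$ and $W^\gamma\sqrt x\le T\le W^q$.

(a) If $k-1+\gamma\le p\le k-\gamma$, then

$$
\mathbb P(\bar\chi_T>x)=(1+o(1))\,\frac{A_k}{W\sqrt x}.\tag{15}
$$

(b) For every $p$ in the allowed range and all sufficiently large $W$,

$$
\frac cW\,x^{-1/2+\delta}\le\mathbb P(\bar\chi_T>x)\le\frac CW\,x^{-1/2+\delta},\qquad
\delta=\frac{\ln\lambda}{\ln W}\approx\frac{0.2089}{\ln W}.\tag{16}
$$

(c) The lower bounds in (a) and (b) hold for every $T\ge W^\gamma\sqrt x$, with no upper limit on $T$.

We need two tools. The first is an elementary weak-type estimate.

**Lemma 6.** Let $0\le\varphi(u)\le8/u^2$ and $y>0$. Let $\mu'$ be a finite sum of positive measures of masses $w_i$, the $i$-th supported within distance $y\sqrt{w_i}$ of a point $\nu_i$. Then

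$$
\Big|\Big\{\omega':\int\varphi(\nu-\omega')\,d\mu'(\nu)>y^{-2}\Big\}\Big|\le36\,y\sum_i\sqrt{w_i}.
$$

*Proof.* Remove the intervals $|\omega'-\nu_i|\le2y\sqrt{w_i}$, whose total length is at most $4y\sum_i\sqrt{w_i}$. On the remaining set the function is at most $\sum_i32w_i/(\omega'-\nu_i)^2$. Its integral there is at most $32\sum_i\sqrt{w_i}/y$. Apply Markov's inequality. ∎

The second tool converts a set of frequencies into a probability. For a chain $\Lambda\ni0$ of $N$ sites, put $d_j=h_j-h_0$ and $\omega'=\omega-2h_0$. The Hamiltonian in the rotating frame, $H_\Lambda-\omega S_z+f\sigma_0^x$, depends on the fields and the frequency only through $d$ and $\omega'$. The same is true of the line detunings $\nu-\omega$.

The density of $(h_0,d)$ is $(2W)^{-N}$ on the set $|h_0|\le W$, $|d_j+h_0|\le W$. For any measurable family of sets $\mathcal A(d)$, it follows that

$$
\mathbb P\big(\omega'\in\mathcal A(d)\big)\le\frac{2^N}W\,\mathbb E'|\mathcal A(d)| .\tag{17}
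$$

Under $\mathbb E'$, the $d_j$ are independent and uniform on $[-2W,2W]$.

A sharper form holds if $N=n$ and all the sets lie in $|\omega'|\le W^{1-\gamma/2}$. Then $|h_0|\le W^{1-\gamma/2}$ as well. The allowed values of $d$ lie between the two cubes of Lemma 5, whose volumes are $(1+o(1))(2W)^{n-1}$. Writing $\mathbb E^\pm$ for the averages over these cubes, we get

$$
(1-o(1))\,\mathbb E^-|\mathcal A(d)|\le4W\,\mathbb P\big(\omega'\in\mathcal A(d)\big)\le(1+o(1))\,\mathbb E^+|\mathcal A(d)| .\tag{18}
$$

*Proof of Theorem 1.* Put $y=x^{-1/2}$. The errors in Eq. (8) are $o(x)$.

*Step 1: resonant samples.* A chain of $N$ sites has at most $4^N$ lines, of total weight one. Lemma 6 therefore gives, for every $d$,

$$
|\{\omega':\bar\chi_T^\Lambda>x/2\}|\le e^{CN}y .\tag{19}
$$

On each side of site 0, mark $N_b=\lfloor(L-2)/2\ell\rfloor$ consecutive blocks of $\ell$ sites. Under $\mathbb E'$ the blocks are independent. Each is resonant with probability at most $\theta=3^\ell g/W$, which is negligible.

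Suppose the first nonresonant blocks are number $i$ on the left and number $j$ on the right. This event depends only on the differences $d$ in a chain of $(i+j)\ell+1$ sites, and Lemma 2 applies to that chain. By Eqs. (8), (17) and (19), the event contributes at most

$$
(y/W)\,e^{C(i+j)\ell}\,\theta^{\,i+j-2}
$$

to $\mathbb P(\bar\chi_T>x)$. The sum over $(i,j)\ne(1,1)$ is $y/W$ times a negligible factor.

If one side has no nonresonant block, apply Eqs. (17) and (19) to the whole ring. The factor is then $e^{CL}\theta^{N_b}$, which is negligible because $L\le2\ell(N_b+1)+1$. If $(i,j)=(1,1)$ but $\Lambda_0$ is resonant, the factor is $e^{Cn}g/W$, which is also negligible. Thus

$$
\mathbb P(\Lambda_0\text{ resonant},\ \bar\chi_T>x)=o(y/W).\tag{20}
$$

From now on all events include the condition that $\Lambda_0$ is nonresonant.

*Step 2: satellites.* By Eq. (9), Lemma 6 and Eq. (17), the satellites contribute more than $W^{-1/2}x$ to $\bar\chi_T^{\Lambda_0}$ with probability at most

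$$
C4^nW^{1/4}\frac{y}{W\rho}=o(y/W).
$$

*Step 3: main lines.* Let $\varphi$ be either $\kappa_T$ or $\varphi_\eta$ with $\eta=yW^{-\gamma/2}$. Both kernels are at most $8/u^2$. Both equal $(4+o(1))/u^2$, uniformly for $|u|\ge yW^{-\gamma/4}$.

For any $x'=(1+o(1))x$, let $\mathcal A(d)$ be the set of $\omega'$ at which the main lines contribute more than $x'$. We take it to be empty for resonant $d$. It lies in $|\omega'|\le6n+3y$, so Eq. (18) applies.

Lemma 6 always gives $|\mathcal A(d)|\le C2^ny$. The exceptional event of Lemma 5 therefore contributes $o(y)$ to $\mathbb E^\pm|\mathcal A|$. Outside that event, different classes of order $k$ are at least $\frac12yW^{\gamma/2}$ apart.

In case (a), Eq. (14) shows that each class of order $k$ has diameter at most $yW^{-\gamma+o(1)}$. At a distance $u$ from it, with $yW^{-\gamma/4}\le u\le3y$, a class of weight $w$ contributes $(4+o(1))w/u^2$. The other classes together contribute $o(x)$. At distances greater than $3y$ from all lines, the total is at most $8x/9$.

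Since $w\ge2^{-n}$, we have $yW^{-\gamma/4}=o(y\sqrt w)$. Each class therefore contributes a set of length $(4+o(1))y\sqrt w$ to $\mathcal A(d)$, and these sets are disjoint. By Lemma 4,

$$
|\mathcal A(d)|=(4+o(1))A_k\,y .\tag{21}
$$

For general $p$, the classes of order $k+1$ have diameter at most $yW^{-\gamma+o(1)}$. Applying Lemma 6 to them gives $|\mathcal A(d)|\le CA_{k+1}y$. For a lower bound, choose in each class of order $k$ a subclass with at least $1/8$ of its weight. The sets produced by these subclasses are disjoint, so

$$
cA_k\,y\le|\mathcal A(d)|\le CA_{k+1}\,y .\tag{22}
$$

*Step 4: conclusion.* For $T\le W^q$, combine Eq. (8), Steps 1 and 2, and Eqs. (18), (21) and (22) with $\varphi=\kappa_T$. This proves (a), and bounds the probability in (b) between $cA_ky/W$ and $CA_{k+1}y/W$. Equation (13) and the identity $\lambda^{2p}=x^\delta$ complete (b).

For (c), let $T\ge W^\gamma/y$ be arbitrary. We claim that $\kappa_T\ge(1-W^{-\gamma/4})\varphi_\eta$ everywhere. For $|u|T\ge W^{\gamma/4}$ this follows directly from Eq. (6). For smaller $|u|$, Eq. (6) gives $\kappa_T(u)\ge cT^2W^{-\gamma/2}\ge4/\eta^2$.

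Since $\eta\ge W^{-q}$, Eq. (8) now yields

$$
\bar\chi_T\ge(1-o(1))\int\varphi_\eta(\nu-\omega)\,d\mu_{\rm main}-o(x).
$$

Step 3 with $\varphi=\varphi_\eta$ gives both lower bounds. ∎

The same tools give the complete limiting distribution at a fixed time.

**Theorem 2.** Fix $t>0$. As $W\to\infty$, uniformly in $L\ge50$, the variable $W^2\chi(t)$ converges in distribution to

$$
Z=\frac{1-\cos^2(2t)\cos\Theta}{\Upsilon^2},\tag{23}
$$

where $\Upsilon$ and $\Theta$ are independent and uniform on $[0,1]$ and $[0,2\pi]$.

*Proof.* Take $q=1$. With probability $1-o(1)$, the interval $\Lambda_0$ is nonresonant and $|h_0|\ge\sqrt W$. By Eq. (8) we may replace $\chi$ by $\chi^{\Lambda_0}$. Equation (9), Lemma 6 and Eq. (17) show that the satellites contribute more than $W^{-5/2}$ with probability at most $C4^nW^{1/4}/\rho=o(1)$.

Equations (7) and (12) give $\nu_s=2h_0+2(s_{-1}+s_1)+o(1)$. Inserting this in Eq. (5) and averaging over $s_{\pm1}$, the main lines contribute

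$$
h_0^{-2}\big[1-\cos^2(2t)\cos((2h_0-\omega)t)+o(1)\big].
$$

By the Riemann–Lebesgue lemma, $|h_0|/W$ and the phase $(2h_0-\omega)t$ modulo $2\pi$ converge to independent uniform variables. ∎

The simulations of Ref. [9] use $\omega=1$ and $t=2\pi$. There $Z=2\sin^2(\Theta/2)/\Upsilon^2$, so

$$
\mathbb P(Z>v)=\frac{2\sqrt2}{\pi\sqrt v}\qquad(v\ge2).
$$

This establishes the observed scale $W^{-2}$ and exponent 3/2, and fixes the amplitude. An isolated spin, whose only line is $\nu=2h_0$, has exactly the same limiting law.

## V. Accumulation of total spin at finite drive

Let $D_T$ be the variance of $S_z(t)$, averaged over $0\le t\le T$ and over all $2^L$ initial product states in the $z$ basis. This is the spin accumulation of Ref. [9], here averaged over every magnetization sector.

**Theorem 3.** Assume the hypotheses of Theorem 1, including $T\le W^q$, and let $0<f^2x\le W^{-\gamma}$. Then statements (a) and (b) hold with $\bar\chi_T$ replaced by $Y=2D_T/f^2$. In particular, in case (a) and with $\epsilon=f^2x/2$,

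$$
\mathbb P(D_T>\epsilon)=(1+o(1))\,\frac{A_k\,f}{W\sqrt{2\epsilon}} .\tag{24}
$$

The hypotheses allow $fT\gg1$, where the Dyson series gives no control. We instead construct a conserved quantity close to $S_z$.

**Lemma 7.** Let $\Lambda$ have $N$ sites. Let $G>0$ be the least distance between eigenvalues of $H_\Lambda-\omega S_z$ in different $S_z$ sectors. Then $Y^\Lambda\le e^{CN}/G^2$. If also $f\le G/16$ and $GT\ge1$, then

$$
Y^\Lambda=4\Big[1+O\Big(\frac1{GT}\Big)\Big]\int\frac{d\mu^\Lambda(\nu)}{(\nu-\omega)^2}+O\Big(\frac{e^{CN}f}{G^3}\Big).\tag{25}
$$

*Proof.* For $f>G/16$, the first claim follows from $D_T^\Lambda\le N^2$. Assume now that $f\le G/16$.

In the rotating frame, $S_z$ evolves under $\tilde H=H_\Lambda-\omega S_z+f\sigma_0^x$. For each eigenvalue $S$ of $S_z$, integrate the resolvent of $\tilde H$ around the $G/4$-neighbourhood of the unperturbed levels in that sector. This gives projectors $\Pi_S(f)$ that are analytic for $|f|\le G/8$ and have norm at most $2^{N+1}$.

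The operator $\sum_SS\,\Pi_S(f)$ is conserved. Put $R=S_z-\sum_SS\,\Pi_S(f)$. Then $S_z(t)-S_z=R(t)-R$, and Cauchy's estimate gives

$$
\|R\|\le e^{CN}f/G,\qquad R=fR_1+O(e^{CN}f^2/G^2).
$$

This proves the first claim.

The diagonal blocks of $R$ are of second order, because

$$
\Pi_S(f)R\,\Pi_S(f)=[\Pi_S(f)-\Pi_S(0)]\,(S_z-S)\,[\Pi_S(f)-\Pi_S(0)] .
$$

Hence $R_1$ has no matrix elements within a sector. At first order, the conservation law reads $[H_\Lambda-\omega S_z,R_1]=[\sigma_0^x,S_z]$. Solving it gives

$$
\operatorname{tr}R_1^2=\int(\nu-\omega)^{-2}\,d\mu^\Lambda(\nu).
$$

The off-diagonal blocks of $R$ oscillate at frequencies of modulus at least $G/2$. The time average of $\operatorname{tr}(R(t)-R)^2$ is therefore

$$
2f^2\operatorname{tr}R_1^2\,[1+O(1/GT)]+O(e^{CN}f^3/G^3).
$$

Finally, for an initial product state the measured change of $S_z$ is an integer. Its mean is thus bounded in modulus by its second moment, which is at most $4\|R\|^2$. Subtracting the squared mean changes the result by only $O(e^{CN}f^4/G^4)$. ∎

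*Proof of Theorem 3.* The derivative of $S_z(t)$ is the evolution of an operator of norm $f$ at site 0. Whenever Lemma 2 applies, replacing the ring by $\Lambda$ changes $S_z(t)-S_z$ by at most $fT^2W^{2-m}$ in norm. The quantity $\sqrt{D_T}$ is a seminorm of this time-dependent operator, bounded by its largest operator norm. Hence

$$
\big|\sqrt Y-\sqrt{Y^\Lambda}\big|\le2W^{2q+2-m}=o(\sqrt x).
$$

At fixed $d$, each level difference between distinct sectors is an affine function of $\omega'$ with nonzero integer slope. For every $v>0$, therefore,

$$
|\{\omega':G<v\}|\le2\cdot4^Nv .\tag{26}
$$

Together with the first bound of Lemma 7, this proves Eq. (19) for $Y^\Lambda$. Step 1 then gives Eq. (20) for $Y$.

On $\Lambda_0$, Eqs. (17) and (26) show that $G<yW^{-\gamma/8}$ has probability $o(y/W)$. Otherwise, since $f\le yW^{-\gamma/2}$, we have

$$
f\le G/16,\qquad GT\ge W^{7\gamma/8},\qquad e^{Cn}f/G^3\le e^{Cn}W^{-\gamma/8}x=o(x).
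$$

Every line satisfies $|\nu-\omega|\ge G$. Comparing Eqs. (6) and (25) therefore gives $Y^{\Lambda_0}=(1+o(1))\bar\chi_T^{\Lambda_0}+o(x)$. Steps 2 and 3, with $\varphi=\kappa_T$, complete the proof. ∎

## VI. Discussion and conclusions

At strong disorder, the one-period statistics found in Ref. [9] are set by the detuning of the driven spin. They coincide with those of an isolated spin, and so do not by themselves indicate many-body localization.

The long-time tail does detect interactions. A line of weight $w$ produces a large response in a frequency window of width proportional to $\sqrt w$. Each splitting that the drive can resolve increases $\sum\sqrt w$. On a single step of Eq. (15) the cumulative exponent is still $1/2$, but across many steps it becomes $1/2-\delta$. Theorem 3 shows that the same staircase can be measured through the total spin.

The effect is absent in the Anderson-localized XX chain. There all $a_i$ vanish and $E_s$ is a sum of single-particle energies, so all main lines coincide. The proof of Theorem 1 then gives Eq. (15) with $A_k=1$ for every $k$. The ratio of the Heisenberg and XX tails is of order $\lambda^{2k}$, which is unbounded in the range covered here.

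The mechanism differs from the resonance mechanism of Ref. [13], which concerns static perturbations of individual eigenstates. For the finite-frequency response averaged over states, Eq. (20) shows that resonant samples do not contribute to the leading tail.

The results are asymptotic in $W$, and we have not estimated their accuracy at the disorder strengths used in simulations. They hold uniformly in the system size. The upper bounds reach times $W^{\lfloor(\ln W)^{1/4}\rfloor}$, and the lower bounds for the susceptibility hold at all later times as well. They do not prove the existence of an MBL phase, and the limit $x\to\infty$ at fixed $W$ remains open.
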